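# Why Tall Ferrofluid Peaks Prefer Squares: Exact Energy Bounds for the Hexagon–Square Transition and the Sense of its Hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare hexagonal and square arrays of ferrofluid peaks without expanding in the amplitude or the susceptibility $\chi$. At large magnetic Bond number $\beta$, an exact splitting of the energy fixes the height distribution of the ground state and shows that its wavenumber falls as $\beta^{-1/3}$. We prove that, at equal peak density $n$, squares eventually undercut every hexagonal pattern. This holds for a linear magnetization law with any $\chi$ and for nonlinear laws with $\chi\le8$. For tall peaks and a linear law, the density and the induction $B$ enter only through $nB^{4/3}$. A threshold between the patterns in this regime therefore moves upwards when peaks are lost, which is the sense of the observed inverse hysteresis.

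## 1. Introduction

In a sufficiently strong vertical field, a pool of magnetic fluid covers itself with a hexagonal array of peaks (Cowley and Rosensweig 1967). At higher fields the array becomes square. Gollwitzer, Rehberg and Richter (2006) followed this second transition by radioscopy. They found that the wavenumber decreases with the field, and that the hysteresis loop is traversed in the inverse sense.

The peaks are static, so patterns can be compared through their energy (Kuznetsov and Spektor 1976, Gailitis 1977). This has been done along two lines.

For *small amplitudes* the energy can be expanded. The closest earlier theory is the fourth-order calculation of Friedrichs and Engel (2001). It assumes a linear magnetization law and describes squares only for $\chi<0.41$, whereas the experiment has $\chi=1.17$. The amplitude equations of Bohlius et al (2011) and the bifurcation theorems of Groves and Horn (2018) are also confined to the vicinity of the onset.

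For *large amplitudes* there are numerical solutions (Boudouvis et al 1987, Lloyd et al 2015) and an existence theory (Parini and Stylianou 2018). We know of no analytical result that compares the two planforms in this range, or determines their height and spacing.

We supply such results here. Section 2 derives two exact relations for the energy. Section 3 applies them to the amplitude, the wavenumber, the choice of the planform and the sense of the hysteresis.

## 2. The Energy of a Relief of Arbitrary Height

We consider a deep layer of density $\rho$ and surface tension $\sigma$. Lengths are measured in $\sqrt{\sigma/\rho g}$, energies per area in $\sigma$, and $H$, $M$, $B/\mu_0$ in $(\rho g\sigma)^{1/4}\mu_0^{-1/2}$. The magnetization is parallel to the field. Its modulus is continuously differentiable and obeys

$$M(0)=0,\qquad M(H)>0\ \text{ for }H>0,\qquad 0\le M'(H)\le\chi. \tag{1}$$

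This includes the linear law and the Langevin law. We put $\Phi(H)=\int_0^HM$. Throughout, $c$ and $C$ denote positive constants that depend only on $\chi$.

A *relief* is a Lipschitz function $h(\mathbf x)$ on the plane, doubly periodic with arbitrary periods, whose horizontal average $\langle h\rangle$ vanishes. Almost every contour $\{h=z\}$ is required to consist of finitely many disjoint simple closed curves on the period torus. By Sard's theorem this holds for all smooth $h$.

Let $u=1$ in the fluid $z<h$ and $u=0$ above it, and let $u_0$ belong to the flat surface. The energy per area is

$$f[h]=\Big\langle\sqrt{1+|\nabla h|^2}-1+\tfrac12h^2\Big\rangle+\min_{\mathbf b}\int\big\langle W_u(\mathbf b)-W_{u_0}(B\mathbf e_z)\big\rangle\,dz, \tag{2}$$

$$W_u(\mathbf b)=\max_{\mathbf H}\Big[\mathbf H\cdot\mathbf b-\tfrac12|\mathbf H|^2-u\,\Phi(|\mathbf H|)\Big]. \tag{3}$$

The local induction $\mathbf b=(\mathbf b_\perp,b_z)$ is periodic and divergence-free, and $\mathbf b-B\mathbf e_z$ is square integrable over a period cell. Hence $\langle b_z\rangle=B$ at every height. The minimization yields the remaining Maxwell equation, $\nabla\times\mathbf H=0$.

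### 2.1 The ideal height distribution

Vertical columns of fluid that fill an area fraction $\phi\in[0,1]$ carry the field $H_\phi$ and the magnetization $M_\phi=M(H_\phi)$, where

$$H_\phi+\phi M_\phi=B. \tag{4}$$

As $\phi$ grows, $H_\phi$ falls, $M_\phi$ does not increase, and $\phi M_\phi$ rises. The flat layer has the magnetization $M_1$. Our control parameter is the magnetic Bond number $\beta=M_1^2$, which equals $\mu_0M_1^2/\sqrt{\rho g\sigma}$ in physical units. From (1) and (4),

$$\sqrt\beta\le M_\phi\le(1+\chi)\sqrt\beta .$$

Guided by the ferrohydrodynamic Bernoulli equation (Rosensweig 1985), we assign to $\phi$ the height

$$Z(\phi)=\Phi(H_\phi)-\int_0^1\Phi(H_{\phi'})\,d\phi'.$$

Differentiating (4) gives

$$w(\phi):=-Z'(\phi)=\frac{M_\phi^2}{1+\phi M'(H_\phi)},\qquad \frac{\beta}{1+\chi}\le w\le(1+\chi)^2\beta. \tag{5}$$

With $\|\cdot\|$ the norm of $L^2(0,1)$, we define

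$$A=Z(0)-Z(1)=\int_{H_1}^{B}M\,dH,\qquad f_0=-\tfrac12\|Z\|^2,\qquad E[h]=f[h]-f_0+1.$$

By (5), both $A$ and $\|Z\|$ lie between $c\beta$ and $C\beta$. For the linear law, with $B_c$ the critical induction,

$$\beta=\frac{2(2+\chi)}{1+\chi}\frac{B^2}{B_c^2},\quad w=\frac{(1+\chi)^2\beta}{(1+\chi\phi)^3},\quad A=\frac{2+\chi}2\,\beta,\quad f_0=-\frac{1+\chi}{24}\,\beta^2. \tag{6}$$

### 2.2 Two exact relations

For an arbitrary relief, let $\phi_h(z)=\langle u\rangle$ be the area fraction of fluid at the height $z$. Its generalized inverse $Z_h(\phi)$ is the height distribution of $h$. It has zero mean, and $\|Z_h\|^2=\langle h^2\rangle$. For any Lipschitz function $V$ on $[0,1]$, exchanging the order of integration gives

$$\int\big[V(\phi_h(z))-V(u_0(z))\big]\,dz=\int_0^1V'(\phi)\,Z_h(\phi)\,d\phi. \tag{7}$$

We choose $V(\phi)=H_\phi B-\frac12H_\phi^2-\phi\,\Phi(H_\phi)$. Then $V(u_0)=W_{u_0}(B\mathbf e_z)$, and (4) gives $V'=-\Phi(H_\phi)=-Z+\text{const}$.

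Inserting $\mathbf H=H_{\phi_h(z)}\mathbf e_z$ into (3) shows that $\langle W_u(\mathbf b)\rangle\ge V(\phi_h)$. By (7), the magnetic energy is therefore at least $-\int ZZ_h\,d\phi$. Adding the other two energies and completing the square, we obtain the first relation:

$$E[h]\ \ge\ \langle|\nabla h|\rangle+\tfrac12\|Z_h-Z\|^2. \tag{8}$$

For the second relation, let a bar denote truncation to the interval $[Z(1),Z(0)]$. Put $\phi(z)=Z^{-1}(\bar z)$, and write $H(z)$ and $M(z)$ for the corresponding solution of (4). Define

$$\mathbf b^0=\big(H(z)+uM(z)\big)\mathbf e_z,\qquad D=W_u(\mathbf b)-H(z)b_z+\tfrac12H(z)^2+u\,\Phi(H(z)).$$

As a function of $\mathbf b$, $D$ vanishes together with its gradient at $\mathbf b^0$. By (1), the Hessian of $\frac12|\mathbf H|^2+u\Phi(|\mathbf H|)$ has its eigenvalues in $[1,1+\chi]$, and the Hessian of $W_u$ is its inverse. Thus

$$\frac{|\mathbf b-\mathbf b^0|^2}{2(1+\chi)}\le D\le\frac{|\mathbf b-\mathbf b^0|^2}{2}. \tag{9}$$

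Averaging the definition of $D$ gives

$$\langle W_u(\mathbf b)\rangle=\langle D\rangle+V(\phi(z))-\big(\phi_h(z)-\phi(z)\big)(\bar z+\text{const}).$$

We subtract $V(u_0)$ and integrate over $z$. The constant drops out because the volume is conserved. By (7), the terms in $V$ give $-\|Z\|^2$. The last term gives $\frac12\|Z\|^2-\langle\int_0^h\bar z\,dz\rangle$. Since $\frac12h^2-\int_0^h\bar z\,dz=\frac12(h-\bar h)^2$, we arrive at

$$E[h]=\Big\langle\sqrt{1+|\nabla h|^2}\Big\rangle+\tfrac12\big\langle(h-\bar h)^2\big\rangle+\min_{\mathbf b}\int\langle D\rangle\,dz. \tag{10}$$

Both (8) and (10) hold for every relief at every field.

### 2.3 Trial reliefs

We call a relief *hexagonal* (*square*) *of density* $n$ if it has three properties:

- It is periodic on a triangular (square) lattice with cell area $1/n$.
- It is invariant under rotation by $60^\circ$ ($90^\circ$) about the lattice points.
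- It has no local maxima other than the lattice points.

The shape of the peaks is otherwise free. We write $f_6(n)$ and $f_4(n)$ for the infima of $f$ over the two classes, and $E_6(n)$ and $E_4(n)$ for those of $E$.

To bound $E_4$, we construct nested sets $\Omega_\phi$ of area $\phi$ and perimeter $p(\phi)$ on the unit square torus.

- For $\phi\le\pi/8$, $\Omega_\phi$ is a disc about the origin, and $p=2\sqrt{\pi\phi}$.
- For $\pi/8\le\phi\le\frac12$, it is the diamond $|x|+|y|\le\frac12$ with its corners rounded to the radius $r$. Here $\phi=\frac12-(4-\pi)r^2$ and $p=2\sqrt2-2(4-\pi)r$.
- For $\phi>\frac12$, it is the complement of $\Omega_{1-\phi}+(\frac12,\frac12)$, and $p(\phi)=p(1-\phi)$.

We magnify $\Omega_\phi$ by $n^{-1/2}$ and take it as the section of the fluid at the height $Z(\phi)$. Then $h=\bar h$, and the first term of (10) is at most $1+\sqrt n\int pw\,d\phi$.

For the induction we take $b_z=b^0_z$, whose average is $B$ by (4). Between $Z(1)$ and $Z(0)$,

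$$\partial_zb_z=-\frac Mw\,s_\phi,\qquad s_\phi=\nu_\phi-\frac{1+uM'}{1+\phi M'},$$

where $\nu_\phi=\partial_\phi u$ is a probability measure on the boundary of $\Omega_\phi$. The source $s_\phi$ has zero mean, so a horizontal gradient field $\mathbf b_\perp$ makes $\mathbf b$ divergence-free. With $G$ the Green function of the unit torus, (9) and (5) give

$$\int\langle D\rangle\,dz\le\frac1{2n}\int_0^1(1+\phi M')\iint G(\mathbf x-\mathbf y)\,s_\phi(d\mathbf x)\,s_\phi(d\mathbf y)\;d\phi .$$

The measure $\nu_\phi$ is carried by one circle or four quarter circles, of total length $\ell$. It is uniform on a circle. On a quarter circle it is proportional to $\cos\alpha+\sin\alpha-1$, with $0\le\alpha\le\pi/2$. In both cases its line density is below $2/\ell$.

Since $G$ has a logarithmic singularity, the double integral is at most $C(1+|\ln\ell|)$. This is integrable in $\phi$, because $\ell^2$ is proportional to $\phi$, $|\phi-\frac12|$ or $1-\phi$. Hence

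$$E_4(n)\le1+\sqrt n\int_0^1p\,w\,d\phi+\frac Cn. \tag{11}$$

The surface just built has vertical walls, so it must be smoothed to lie in our class. We apply the periodic heat flow for a short time. This preserves the mean and the symmetry, and enlarges neither the range of $h$ nor the area. With $\mathbf b$ unchanged, the bound on $\int\langle D\rangle dz$ grows by at most $C\beta\langle|\delta h|\rangle$, which is arbitrarily small.

The original surface is even in $x$ and $y$, and non-increasing in each over half a period. The strong maximum principle makes the smoothed one strictly decreasing there. It therefore has exactly one peak per cell, which justifies (11).

The same estimate applies to hexagonal pyramids, whose sections are Voronoi cells shrunk by $\sqrt\phi$. These need no smoothing. For $m=4$ and $m=6$ we thus have

$$E_m(n)\le1+C\beta\sqrt n+C/n. \tag{12}$$

## 3. The Hexagon–Square Transition

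Abou, Wesfreid and Roux (2000) proposed that the squares arise because a rising field leaves the hexagons compressed. They supported this by inducing the transition through compression at constant field. For $\chi=0.35$, Friedrichs and Engel (2001) accordingly found hexagons of large wavenumber to be unstable.

In the experiment of Gollwitzer et al (2006), the squares invade between 20.7 and 27.4 mT on the way up. On the way down, the hexagons return between 29.5 and 23.7 mT. Those authors call this advanced return *proteresis*, and attribute the smoothness of the transition to pinned domain fronts.

Pinning, however, only delays a transformation that lowers the energy. Between 23.7 and 27.4 mT the transformation runs in opposite directions at the same field, which calls for a second state variable. Can the density of the peaks play this role? We first determine the density that a given field prefers, and then compare the planforms at a prescribed density.

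### 3.1 Amplitude and wavenumber of the pattern

**Result 1.** *For every law (1) and $\beta\ge1$,*

$$c\beta^{2/3}\le\inf_hE[h]\le C\beta^{2/3}.$$

*Every relief with $E[h]\le K\beta^{2/3}$ satisfies $\|Z_h-Z\|\le\sqrt{2K}\,\beta^{1/3}$. For any $\Lambda\ge1$, its Fourier modes outside the band*

$$\Lambda^{-1}\beta^{-1/3}<|\mathbf k|<\Lambda\,\beta^{-1/3}$$

*contribute at most $CK(\Lambda^{-1}+\beta^{-4/3})\|Z\|^2$ to $\langle h^2\rangle$.*

The upper bound is (12) with $n=\beta^{-2/3}$, and the statement on $Z_h$ is (8). For the rest we control short waves by the surface energy and long waves by the stray field. This strategy comes from the theory of ferromagnetic domains (Choksi, Kohn and Otto 1999).

*Short waves.* The truncated relief varies by at most $A$, so

$$\big\langle|\bar h(\cdot+\mathbf y)-\bar h|^2\big\rangle\le A\,|\mathbf y|\,\langle|\nabla h|\rangle\le A\,|\mathbf y|\,E .$$

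We average over a Gaussian shift $\mathbf y$ with variance $q^{-2}$ in each direction. In terms of Fourier coefficients, the left side becomes $2\sum|\bar h_{\mathbf k}|^2(1-e^{-k^2/2q^2})$. Since (10) gives $\langle(h-\bar h)^2\rangle\le2E$, it follows that

$$\sum_{|\mathbf k|\ge q}|h_{\mathbf k}|^2\le CE\,(1+\beta/q). \tag{13}$$

*Long waves.* Let $\zeta(\mathbf x)$ be the part of $h$ with $|\mathbf k|\le q$. Let $\theta(z)$ vanish below $Z(1)$, rise with the slope $1/M(z)$ up to $Z(0)$, fall linearly to zero at $Z(0)+A$, and vanish above. Then $|\theta'|\le\beta^{-1/2}$ and $0\le\theta\le A\beta^{-1/2}$, so

$$\int(\theta'^2+q^2\theta^2)\,dz\le C(1+q^2\beta^2).$$

The function $\Theta(z)=\int_0^z\theta'M\,dz'$ obeys $|\Theta(z)-z|\le(2+\chi)|z-\bar z|$. Because $\langle\zeta\rangle=0$, we have $\int\theta'\langle\zeta b_z^0\rangle dz=\langle\zeta\,\Theta(h)\rangle$. Testing $\nabla\cdot\mathbf b=0$ with $\theta\zeta$ therefore gives

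$$\langle\zeta^2\rangle=\langle\zeta h\rangle=\big\langle\zeta\,(h-\Theta(h))\big\rangle-\int\big\langle\theta'\zeta\,(b_z-b_z^0)+\theta\,\nabla\zeta\cdot\mathbf b_\perp\big\rangle\,dz .$$

We apply the Cauchy–Schwarz inequality, together with $\langle|\nabla\zeta|^2\rangle\le q^2\langle\zeta^2\rangle$, (9) and (10). This yields

$$\sum_{|\mathbf k|\le q}|h_{\mathbf k}|^2\le CE\,(1+q^2\beta^2). \tag{14}$$

Evaluating (13) and (14) at the edges of the band proves the statement on the spectrum. Adding them at $q=\beta^{-1/3}$ and using (8) gives

$$c\beta^2\le\|Z\|^2\le2\langle h^2\rangle+4E\le CE\beta^{4/3},$$

which is the lower bound. ∎

The height distribution of the ground state is thus known from the magnetization curve alone, up to a relative mean-square deviation of order $\beta^{-4/3}$. For the linear law, (6) shows that the r.m.s. amplitude grows as $B^2$, in contrast to the law $\sqrt{B^2-B_c^2}$ of the amplitude equation for squares.

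The wavenumber falls as $B^{-2/3}$, so a lattice that keeps its peaks becomes more and more compressed. To see which planform bears this better, we turn to the contour lines.

### 3.2 Contour length and area

Consider a square or hexagonal relief, scaled to unit cell area. We claim that almost every contour with the fluid fraction $\phi$ has at least the length

$$I_4(\phi)=2\sqrt{\pi\min(\phi,\,1-\phi)}\qquad\text{or}\qquad I_6(\phi)=2\sqrt{\pi\min(\phi,\,2(1-\phi))} \tag{15}$$

per cell, respectively.

No curve of the contour winds around the period torus. If one did, its rotated copy would wind in a different direction and would have to cross it, although both belong to the same contour.

Each curve therefore bounds a topological disc that lifts to the plane, and these discs are nested or disjoint. Let $D_i$ be the maximal closed discs, with areas $a_i$ and total area $a$. By the planar isoperimetric inequality, the contour has at least the length $2\sqrt\pi\sum\sqrt{a_i}\ge2\sqrt{\pi a}$.

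The complement $U$ of the discs is connected and free of the contour, so $h-z$ has one sign on it. If $h<z$ on $U$, then $a\ge\phi$. If $h>z$ on $U$, then $a\ge1-\phi$. This proves the claim for squares.

For hexagons the second case can be improved. Since $h=z$ on the boundary of $U$, the relief has a local maximum in $U$. Hence $U$ contains the lattice point, which is the only fixed point of the $60^\circ$ rotation on the torus.

The rotation permutes the $D_i$. By Brouwer's fixed point theorem it maps none of them to itself, so each has a congruent partner and $a_i\le a/2$. Consequently

$$\sum\sqrt{a_i}\ \ge\ \frac{\sum a_i}{\sqrt{a/2}}=\sqrt{2a}\ \ge\ \sqrt{2(1-\phi)},$$

and (15) is proved.

In words, a hexagonal array must divide its valleys into at least two per peak, while a square array needs only one. We now convert this into an energy difference.

### 3.3 Energies at equal peak density

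**Result 2.** *Let the magnetization law be linear with any $\chi>0$, or let it obey (1) with $\chi\le8$. If*

$$\beta\ge C\,(n^{-3/2}+n^{1/2}), \tag{16}$$

*then*

$$f_6(n)-f_4(n)\ge c\beta\sqrt n\qquad\text{and}\qquad f_4(n)-f_4(n/2)\ge c\beta\sqrt n .$$

We begin with a lower bound for both classes. For $L>0$, put $J=\min\big(I_m,\,L\phi,\,L(1-\phi)\big)$. This function is concave and vanishes at both ends. It obeys $|J'|\le L$ and $\int(I_m-J)\,d\phi\le CL^{-3}$. The coarea formula, (15), (7) and an integration by parts give

$$\frac{\langle|\nabla h|\rangle}{\sqrt n}\ge\int J(\phi_h)\,dz=\int_0^1J'Z_h\,d\phi\ge\int_0^1Jw\,d\phi-L\,\|Z_h-Z\| .$$

We insert this into (8) and minimize over $\|Z_h-Z\|$, which costs $nL^2/2$. With $L=(\beta/\sqrt n)^{1/5}$ we find

$$E_m(n)\ge\sqrt n\int_0^1I_m\,w\,d\phi-Cn^{4/5}\beta^{2/5}. \tag{17}$$

Subtracting (11) gives

$$f_6(n)-f_4(n)\ge\Gamma\sqrt n-C\Big(1+\frac1n+n^{4/5}\beta^{2/5}\Big),\qquad\Gamma=\int_0^1(I_6-p)\,w\,d\phi. \tag{18}$$

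It remains to show that $\Gamma\ge c\beta$. We split $I_6-p=\gamma-e$ into a gain and a loss.

The gain $\gamma=I_6-I_4\ge0$ is supported in $[\frac12,1]$, and

$$\int\gamma\,d\phi=\frac{4\sqrt\pi}3\Big(\sqrt{\tfrac23}-\sqrt{\tfrac12}\Big)>0.2585,\qquad
\frac{\int\phi\gamma\,d\phi}{\int\gamma\,d\phi}=\frac{\frac8{15}\sqrt{2/3}-\frac12\sqrt{1/2}}{\sqrt{2/3}-\sqrt{1/2}}<\frac34 .$$

The loss $e=p-I_4\ge0$ is supported in $[\frac\pi8,1-\frac\pi8]$. It is symmetric about $\frac12$, and

$$\int_{\pi/8}^{1/2}e\,d\phi=\frac{\sqrt2}{12}\,(2-\sqrt\pi)^2<0.00611 .$$

*Linear law.* By (6), $w$ is decreasing and $w(\pi/8)\le(8/\pi)^3w(1)$. Hence

$$\Gamma\ge\big[0.2585-0.01222\,(8/\pi)^3\big]\,w(1)>\frac{0.056\,\beta}{1+\chi}.$$

*Nonlinear law.* Put $\beta'=M_{1/2}^2\ge\beta$. The monotonicity of $M_\phi$ and $\phi M_\phi$, together with (5), gives

$$w\le\frac{16\beta'}{\pi^2}\ \text{ on }[\tfrac\pi8,\tfrac12],\qquad\frac{\beta'}{4\phi^2(1+\chi\phi)}\le w\le\beta'\ \text{ on }[\tfrac12,1].$$

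The lower bound is a convex and decreasing function of $\phi$. For $\chi\le8$, Jensen's inequality with the weight $\gamma$ therefore yields

$$\Gamma\ge\Big[\frac49\cdot\frac{0.2585}{1+3\chi/4}-0.00611\Big(1+\frac{16}{\pi^2}\Big)\Big]\beta'>0.0003\,\beta .$$

If the constant in (16) is large enough, the error terms in (18) are below $\frac12\Gamma\sqrt n$. This proves the first inequality.

For the second, note that wherever $p\ne I_4$ we have $p\le2\sqrt2$ and $I_4\ge\pi/\sqrt2$. Thus $p\le(4/\pi)I_4$ everywhere. We compare (17) at the density $n$ with (11) at the density $n/2$. This gives (18) for $f_4(n)-f_4(n/2)$, with $\Gamma$ replaced by $(1-2\sqrt2/\pi)\int I_4w\,d\phi\ge c\beta$. ∎

By Result 1, the first term of (16) asks for a lattice that is denser than the ground state by a fixed factor. The second term only excludes extremely fine lattices. Compressed hexagons can thus lower their energy by turning into squares, and the squares can lower it further by shedding peaks.

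### 3.4 Similarity of field and compression

**Result 3.** *For the linear law, let $n\to0$ with $t=\beta n^{3/2}$ fixed. Then for $m=4$ and $m=6$,*

$$n\,\big[f_m(n)-f_0\big]\longrightarrow F_m(t), \tag{19}$$

*locally uniformly in $t>0$. The functions $F_m$ are finite and concave, and $F_6>F_4$ for large $t$.*

For the linear law, $D=|\mathbf b-\mathbf b^0|^2/[2(1+\chi u)]$ exactly. We rescale by

$$\mathbf x=\frac{\mathbf x'}{\sqrt n},\quad z=\beta z',\quad h=\beta\eta,\quad b_z=\sqrt\beta\,j_z,\quad\mathbf b_\perp=\frac{\mathbf j_\perp}{\sqrt{n\beta}} .$$

The field $\mathbf j$ is divergence-free in the primed coordinates, and $\eta$ has unit peak density. By (4) and (6), the scaled flux, the scaled truncation interval and $j_z^0=b_z^0/\sqrt\beta$ depend on neither $n$ nor $\beta$. Since $0\le\sqrt{1+|\nabla h|^2}-|\nabla h|\le1$, equation (10) becomes

$$nE_m(n)=\mathcal G_m(t,\,t^2/n^2)+O(n),\qquad\mathcal G_m(t,\omega)=\inf_{\eta,\,\mathbf j}\,\big(tP+S+\omega R\big),$$

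with the non-negative functionals

$$P=\langle|\nabla'\eta|\rangle,\qquad S=\int\Big\langle\frac{|\mathbf j_\perp|^2}{2(1+\chi u)}\Big\rangle dz',$$

$$R=\tfrac12\big\langle(\eta-\bar\eta)^2\big\rangle+\int\Big\langle\frac{(j_z-j_z^0)^2}{2(1+\chi u)}\Big\rangle dz'.$$

The function $\mathcal G_m$ is concave in $t$ and non-decreasing in $\omega$. By (12) it stays below $C(1+t)$ as $\omega\to\infty$. It therefore increases to a finite concave limit $F_m(t)$, and Dini's theorem makes the convergence locally uniform. The last statement follows from Result 2. ∎

The competition thus depends on $n$ and $B$ only through $t^{2/3}\propto nB^{4/3}$. For tall peaks, raising the field is equivalent to compressing the lattice. This gives the proposal of Abou et al (2000) a precise form.

The existence of the limit uses only that the class of reliefs is preserved under horizontal and vertical stretching. It extends, with a possibly infinite limit, to mixed states with a prescribed circularity $\kappa$ or angular correlation $Q_6$, because these order parameters of Gollwitzer et al (2006) are free of scale.

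### 3.5 Sense of the hysteresis

Suppose that the planforms exchange their energetic order in the regime of tall peaks, that is, $F_6-F_4$ has an isolated zero $t_*$ where it turns positive. By (19), the corresponding induction $B_*(n)$ obeys $\beta_*n^{3/2}\to t_*$.

Let the pattern cross this threshold with the density $n_\uparrow$ on the way up and $n_\downarrow$ on the way down. In the limit of Result 3,

$$\frac{B_*(n_\downarrow)}{B_*(n_\uparrow)}=\Big(\frac{n_\uparrow}{n_\downarrow}\Big)^{3/4}. \tag{20}$$

Results 1 and 2 show that losing peaks at high field lowers the energy. If these peaks are not restored on the way down, the hexagons become favourable again at a *higher* field than the one at which they ceased to be so. This is a proteresis.

The measured ratios $23.7/20.7$ and $29.5/27.4$ would correspond in (20) to a loss of 17% and 9% of the peaks. The sign agrees with the reported wavenumber, which falls on the way up and relaxes back only below 23.7 mT. The percentages are merely indicative, since that fluid saturates and its peaks are of moderate height.

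*An exact criterion at finite field.* For any law (1), a dilation argument in the manner of Derrick (1964) fixes the sense of the shift. Magnifying a relief isotropically by $s$ divides $n$ by $s^2$. It multiplies the surface, magnetic and hydrostatic parts $f_\sigma$, $f_M$, $f_g$ of (2) by $1$, $s$ and $s^2$. Wherever $f_m$ is attained and continuously differentiable,

$$-2n\,\partial_nf_m=f_M+2f_g=f_m+T_m,\qquad T=f_g-f_\sigma=\Big\langle\tfrac12h^2-\sqrt{1+|\nabla h|^2}+1\Big\rangle .$$

At a crossing $f_6=f_4$ with $\partial_B(f_6-f_4)>0$, it follows that

$$\frac{dB_*}{d\ln n}=-\frac{T_4-T_6}{2\,\partial_B(f_6-f_4)}. \tag{21}$$

To first order, a loss of peaks raises the threshold exactly when $T_4>T_6$. This can be tested on radioscopic reliefs without any magnetic measurement.

*A check near onset.* For $\chi\to0$, the fourth-order energy of Friedrichs and Engel (2001, equations 27, 29 and 30) gives $f_m=-c_m(\varepsilon-\varepsilon_m)^2$ for $\varepsilon>\varepsilon_m$. Here $\varepsilon=B^2/B_c^2-1$, $\varepsilon_m=(1-k_m)^2/2k_m$, and

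$$c_4^{-1}=2k_4\big(\sqrt2-\tfrac12-\tfrac5{16}k_4\big),\qquad c_6^{-1}=\tfrac43k_6\big(\tfrac32\sqrt3-1-\tfrac9{16}k_6\big).$$

Equal density means $4\pi^2n=k_4^2=\frac{\sqrt3}2k_6^2$. The two onsets coincide at $k_6=1/k_4=(4/3)^{1/8}$, where $c_4\approx0.85$ exceeds $c_6\approx0.71$. At slightly smaller $n$ the hexagons appear first, and the squares overtake them at

$$\varepsilon_*=\varepsilon_4+\frac{\sqrt{c_6}}{\sqrt{c_4}-\sqrt{c_6}}\,(\varepsilon_4-\varepsilon_6).$$

Lowering $n$ there raises $\varepsilon_4$ and lowers $\varepsilon_6$. Within that expansion the crossing therefore exists, and it moves in the same sense as in (20).

## 4. Summary and Conclusion

We have split the full energy of a ferrofluid relief into an explicit constant and non-negative terms. At large Bond number this determines the height distribution of the ground state and gives the wavenumber law $k\sim\beta^{-1/3}$, for every magnetization law (1).

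We then compared the planforms at equal peak density. Sufficiently compressed hexagons have a higher energy than squares, whatever the shape of their peaks, because they have at least two valleys per peak. The proof needs neither a small amplitude nor a small susceptibility, and for $\chi\le8$ it needs no linear law. For a linear law, tall peaks obey a similarity law in $nB^{4/3}$, which turns a loss of peaks into an upward shift of any threshold between the patterns in this regime.

Three points remain open:

- We have not proved that $F_6<F_4$ for some $t$. Equation (20) gives the shift of a threshold among tall peaks, but not its existence.
- The constant in (16) has not been optimized, and saturation bounds $\beta$ in a real fluid. The results therefore do not predict the four measured thresholds.
- We have compared energies on a deep layer. The barriers that decide when a front moves or a peak disappears are not treated.

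The proposed origin of the proteresis can be tested directly. The advance of the returning hexagons should grow with the number of peaks lost, and should vanish in a cycle that loses none.

## References

Abou B, Wesfreid J-E and Roux S 2000 *J. Fluid Mech.* **416** 217

Bohlius S et al 2011 The amplitude equation for the Rosensweig instability in magnetic fluids and gels, arXiv:1101.3742

Boudouvis A G, Puchalla J L, Scriven L E and Rosensweig R E 1987 *J. Magn. Magn. Mater.* **65** 307

Choksi R, Kohn R V and Otto F 1999 *Commun. Math. Phys.* **201** 61

Cowley M D and Rosensweig R E 1967 *J. Fluid Mech.* **30** 671

Derrick G H 1964 *J. Math. Phys.* **5** 1252

Friedrichs R and Engel A 2001 *Phys. Rev. E* **64** 021406 (equation numbers refer to arXiv:nlin/0102004)

Gailitis A 1977 *J. Fluid Mech.* **82** 401

Gollwitzer C, Rehberg I and Richter R 2006 *J. Phys.: Condens. Matter* **18** S2643 (arXiv:nlin/0607059)

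Groves M D and Horn J 2018 *Proc. R. Soc. A* **474** 20180038 (arXiv:1801.08478)

Kuznetsov E A and Spektor M D 1976 *Sov. Phys. JETP* **44** 136

Lloyd D J B, Gollwitzer C, Rehberg I and Richter R 2015 *J. Fluid Mech.* **783** 283

Parini E and Stylianou A 2018 *Z. Angew. Math. Phys.* **69** 32 (arXiv:1704.05722)

Rosensweig R E 1985 *Ferrohydrodynamics* (Cambridge: Cambridge University Press)
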